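\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\im{\mathrm{im}\,}
\def\ad{\mathrm{ad}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\FFF{\mathfrak{F}}
\def\HH{\mathsf{H}}
\def\OO{\mathcal{O}}
\def\SSS{\mathcal{S}}
\def\PP{\mathcal{P}}
\def\data{\mathsf{data}}
\def\solve{\mathsf{solve}}
\def\hot{\widehat{\otimes}}
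\def\sk{\vspace{2mm}}

\title{Necessary and sufficient conditions for the\\ existence of M{\o}ller maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when the observables of a perturbatively interacting classical field theory can be identified with those of its free part by a M{\o}ller map. If the free differential has closed range, a M{\o}ller map exists if and only if the $L_\infty$-algebra of the theory is homotopy Abelian. If the free complex retracts continuously onto its cohomology, the map can be chosen continuous and multiplicative. Counterexamples show that neither hypothesis can be dropped, and we prove that both hold for the usual gauge theories, around every background and for every Cauchy surface. As a result, semisimple Yang-Mills-Higgs theory in dimension at least $3$ and general relativity in dimension at least $4$ admit a M{\o}ller map if and only if the background has no infinitesimal gauge symmetry fixing it. For compact semisimple gauge algebras we also settle $2$-dimensional Yang-Mills theory and Chern-Simons theory, where the answer is different.
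\end{abstract}

\paragraph*{Keywords:} M{\o}ller maps, BV formalism, homotopy Abelian $L_\infty$-algebras, Yang-Mills theory, general relativity
\vspace{-2mm}
\paragraph*{MSC 2020:} 70S15, 81T70, 83C05, 55Uxx

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A M{\o}ller map expresses the observables of a perturbatively interacting field theory in terms of those of the underlying free theory. Benini, Grant-Stuart, Musante and Schenkel \cite{BGMS} axiomatized this notion in the classical BV formalism, as a formal isomorphism between the free and the interacting complex of observables, and proved two theorems about field theories. A M{\o}ller map exists if the free field complex is concentrated in degrees $0$ and $1$ and its differential has a continuous right inverse \cite[Theorem 5.3]{BGMS}. None exists if the complex starts in degree $-1$, retracts continuously onto its cohomology, and the Lie bracket of ghosts is non-zero on cohomology \cite[Theorem 5.5]{BGMS}. The second theorem is applied there to Chern-Simons and Yang-Mills theory around the trivial background, for compact Cauchy surfaces and in two non-compact cases. These results leave a gap. They produce no M{\o}ller map for a theory with gauge symmetries, and they do not decide the question for a background whose stabilizer is Abelian or zero.
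\sk

Our first result (Theorem \ref{theo:criterion}) replaces both theorems by an equivalence. Without any hypothesis, a M{\o}ller map exists if and only if the cohomology of the interacting observables has no torsion in the coupling constant. If the free differential has closed range, this happens if and only if the $L_\infty$-algebra of the theory is homotopy Abelian. If the free complex retracts continuously onto its cohomology, the M{\o}ller map can moreover be chosen continuous and multiplicative. One might hope to remove these two hypotheses, but Examples \ref{ex:nonclosed} and \ref{ex:nonsplit} show that this is impossible, even for local Lagrangian theories.
\sk

Our second result (Theorem \ref{theo:retract}) is that the continuous retract exists for a class of gauge theories which contains Yang-Mills-Higgs theory and general relativity, around any background solution on any globally hyperbolic spacetime. We then evaluate the criterion. Let $m$ be the dimension of the connected spacetime and let $\s$ be the stabilizer of the background, i.e.\ the Lie algebra of infinitesimal gauge transformations which fix it.
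\begin{enumerate}
\item Yang-Mills-Higgs theory with a semisimple gauge algebra and $m\geq 3$ admits a M{\o}ller map if and only if $\s=0$ (Theorem \ref{theo:YM}).
\item Vacuum general relativity with any cosmological constant and $m\geq 4$ admits a M{\o}ller map if and only if the background has no non-zero Killing vector field (Theorem \ref{theo:GR}).
\item Yang-Mills theory with a compact semisimple gauge algebra and $m=2$ admits a M{\o}ller map if and only if $\s$ is Abelian (Theorem \ref{theo:YM2}).
\item Chern-Simons theory with a compact semisimple gauge algebra on an oriented $3$-manifold admits a M{\o}ller map if and only if the flat background connection is unobstructed and $\s$ acts trivially on its twisted cohomology. On $\bbR\times\Sigma$ this means that $\s=0$, or that $\s$ and $\pi_1(\Sigma)$ are both Abelian (Theorem \ref{theo:CS}).
\end{enumerate}
In all these cases the M{\o}ller map, when it exists, can be chosen continuous and multiplicative. In particular, Yang-Mills theory on Minkowski spacetime of dimension $m\geq 3$ has M{\o}ller maps around arbitrarily weak backgrounds (Example \ref{ex:waves}). For non-compact gauge algebras in the last two cases, and for $3$-dimensional gravity, the general criterion applies but we do not evaluate it for all backgrounds. We do not treat quantum M{\o}ller maps or the adiabatic limits discussed in \cite{BGMS}.
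\sk

The paper is organized as follows. Section \ref{sec:conventions} fixes the setting and Section \ref{sec:criterion} proves the general criterion. Section \ref{sec:retracts} constructs the deformation retracts. Section \ref{sec:gauge} treats gauge theories with propagating degrees of freedom and Section \ref{sec:lowdim} those without.

\paragraph{Comparison to earlier work:}
The algebra behind Theorem \ref{theo:criterion} is known. An $L_\infty$-algebra is homotopy Abelian if and only if it is isomorphic to its linear part \cite[Lemma 12.7.2]{Manetti}, and Bandiera \cite{Bandiera} characterized this property by a splitting condition and by the degeneration of a spectral sequence, see also \cite{SeolWang}. What we add is the passage to distributional observables, where the topology matters.
\sk

Our class of linear gauge theories follows Hack and Schenkel \cite{HackSchenkel}, and its description by Cauchy data follows G\'erard and Wrochna \cite{GerardWrochna}. The integral operators in Proposition \ref{propo:finitetype} are of the kind introduced by Bogovskii \cite{Bogovskii} and extended to general prolongable systems by Isett, Mao, Oh and Tao \cite{IMOT}. For gravity, Hintz \cite{Hintz} proved that the linearized equations with a conserved source are always solvable when the Cauchy surface is non-compact. We need a solution which depends linearly and continuously on the source, and Example \ref{ex:nonsplit} shows that solvability alone would not be enough.
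\sk

It is classical that, for a compact Cauchy surface, symmetries of the background cause linearization instabilities \cite{Moncrief,AMM}, see \cite{Khavkine} for general gauge theories. The obstruction in items 1 and 2 is a different one. It is the action of the stabilizer on linearized solutions modulo gauge, and it persists for non-compact Cauchy surfaces, where every linearized solution extends to a formal solution.

\section{\label{sec:conventions}Notation and conventions}
We work over $\bbK=\bbR$ or $\bbC$, with cohomological grading and the Koszul sign rule. Manifolds are second countable and have no boundary, and $\Gamma(E)$ is the nuclear Fr\'echet space of smooth sections of a vector bundle $E$. As in \cite[Section 5]{BGMS}, a \emph{field theory $L_\infty[1]$-algebra} $(\FFF,\ell)$ is a bounded complex of such spaces, whose differential $\dd=\ell_1$ consists of differential operators, together with continuous graded symmetric brackets $\ell_n:\FFF^{n}\to\FFF$ in $n$ arguments, of degree $1$, which satisfy the homotopy Jacobi identities. Ghosts have degree $-1$ and fields have degree $0$.
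\sk

Let $\SSS=\bigoplus_{n\geq 1}\Sym^n\FFF$ be the algebraic symmetric coalgebra, and call $n$ the \emph{weight}. The bracket $\ell_{k+1}$ extends to a coderivation $Q_k$ of $\SSS$ which lowers the weight by $k$. The homotopy Jacobi identities say that $Q=\sum_{k\geq 0}Q_k$ squares to zero. Note that $(\FFF,\dd)$ is a subcomplex of $(\SSS,Q)$.
\sk

The observables form the algebra $\OO=\widehat{\Sym}\,\FFF'=\bigoplus_{n\geq 0}\OO_n$, built from the strong dual $\FFF'$ and the completed projective tensor product $\hot$. Its summand $\OO_n\cong(\widehat{\Sym}{}^n\,\FFF)'$ consists of the continuous graded symmetric $n$-linear forms on $\FFF$, see \cite[Section 5]{BGMS}, and its product is dual to the unshuffle coproduct. The transpose $\delta_k$ of $Q_k$ is a derivation of $\OO$ which raises the weight by $k$. With a formal parameter $\lambda$ and $\delta:=\sum_{k\geq 1}\lambda^k\delta_k$, the interacting observables are
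\begin{equation}
\widehat{\mathrm{CE}}{}^\bullet(\FFF,\ell)\,=\,\big(\OO[[\lambda]],\,\delta_0+\delta\big)\quad.
\end{equation}

\begin{defi}[\cite{BGMS}]
A \emph{M{\o}ller map} is a series $K=\sum_{n\geq 0}\lambda^nK_n$ of degree $0$ linear maps $K_n:\OO\to\OO$ with $K_0=\id$ and $(\delta_0+\delta)K=K\delta_0$. It is \emph{continuous} if all $K_n$ are, and it is an \emph{algebra M{\o}ller map} if it preserves the product and the unit.
\end{defi}

We use the following standard facts, in which topologies play no role \cite{Manetti}. Every $L_\infty[1]$-algebra is $L_\infty$-quasi-isomorphic to a \emph{minimal model}, which is an $L_\infty[1]$-structure with zero differential on its cohomology $\HH\FFF$. It is called \emph{homotopy Abelian} if all brackets of the minimal model vanish. This is the case whenever $\HH\FFF$ is concentrated in degree $0$, because brackets have degree $1$.
\sk

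A \emph{linearization} of $(\FFF,\ell)$ is a cochain map $\varphi:(\SSS,Q)\to(\FFF,\dd)$ which is the identity on $\FFF$. In terms of its components $\varphi_n:\Sym^n\FFF\to\FFF$, this means that $\varphi_1=\id$ and
\begin{equation}\label{eqn:lin}
\dd\,\varphi_n-\varphi_n\,Q_0\,=\,\sum_{k=1}^{n-1}\varphi_{n-k}\,Q_k\quad,\qquad n\geq 2\quad.
\end{equation}
Equivalently, the coalgebra automorphism $\Psi$ of $\SSS$ with components $\varphi_n$ satisfies $\Psi Q=Q_0\Psi$. A linearization exists if and only if $(\FFF,\ell)$ is homotopy Abelian \cite[Lemma 12.7.2]{Manetti}. We call it \emph{continuous} if all $\varphi_n$ are continuous.
\sk

A continuous linear map $T$ between Fr\'echet spaces is \emph{split} if $TST=T$ for some continuous linear map $S$, called a \emph{generalized inverse}. A split map has closed range.

\begin{lem}\label{lem:split}
\begin{enumerate}[label=\textup{(\roman*)}]
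\item If $ST-\id$ or $TS-\id$ has finite rank for some continuous $S$, then $T$ is split.
\item The differential of a complex of Fr\'echet spaces is split if and only if there are continuous maps $\Pi$ and $h$, of degrees $0$ and $-1$, such that
\begin{equation}\label{eqn:retract}
\id-\Pi\,=\,\dd h+h\dd\quad,\qquad \dd\,\Pi\,=\,\Pi\,\dd\,=\,0\quad.
\end{equation}
In this case the complex has a continuous deformation retract onto its cohomology.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $T-TST$ has finite rank, so it has a generalized inverse $S'$ by the Hahn-Banach theorem. Then $S+(\id-ST)S'(\id-TS)$ is a generalized inverse of $T$.

(ii) The identities \eqref{eqn:retract} give $\dd h\dd=\dd$. Conversely, if $\dd S\dd=\dd$, then $\dd S$ and $\id-S\dd$ are continuous projections onto the coboundaries $B$ and onto the cocycles. Hence the complex is a topological direct sum $B\oplus H\oplus C$, where $B\oplus H$ are the cocycles and $\dd:C\to B$ is an isomorphism. Let $\Pi$ be the projection onto $H$, and let $h$ be the inverse of $\dd$ on $B$ and zero on $H\oplus C$.
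\end{proof}

\section{\label{sec:criterion}M{\o}ller maps for general field theories}
In this section we prove the general criterion and show that its hypotheses are needed.

\begin{theo}\label{theo:criterion}
For a field theory $L_\infty[1]$-algebra $(\FFF,\ell)$ consider the following statements.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item There exists a continuous algebra M{\o}ller map.
\item There exists a continuous M{\o}ller map.
\item There exists a continuous linearization.
\item There exists a M{\o}ller map.
\item The cohomology of $\widehat{\mathrm{CE}}{}^\bullet(\FFF,\ell)$ has no $\lambda$-torsion.
\item $(\FFF,\ell)$ is homotopy Abelian.
\end{enumerate}
One always has \textup{(a)}$\,\Leftrightarrow\,$\textup{(b)}$\,\Leftrightarrow\,$\textup{(c)}$\,\Rightarrow\,$\textup{(d)}$\,\Leftrightarrow\,$\textup{(e)}. If $\dd$ has closed range, then \textup{(d)}$\,\Leftrightarrow\,$\textup{(f)}. If $\dd$ is split, then all six statements are equivalent.
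\end{theo}

We first isolate the obstruction.

\begin{lem}\label{lem:obstruction}
If a M{\o}ller map exists, then $\FFF\cap Q\SSS$ lies in the closure of $\dd\FFF$.
\end{lem}
\begin{proof}
Let $\alpha\in\FFF'$ be homogeneous and vanish on $\dd\FFF$. Then $\delta_0\alpha=0$, so $(\delta_0+\delta)K\alpha=0$. Let $\alpha_n$ be the weight $n$ part of $K_{n-1}\alpha$. The part of order $\lambda^{n-1}$ and weight $n$ of the last equation is $\sum_{k=0}^{n-1}\delta_k\alpha_{n-k}=0$. Thus the functional $\sum_n\alpha_n$ on $\SSS$ vanishes on $Q\SSS$. It restricts to $\alpha$ on $\FFF$, so the claim follows from the Hahn-Banach theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
The implications (a)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(d) are trivial.
\sk

(b)$\,\Rightarrow\,$(c): Let $\kappa_n:\FFF'\to\OO_n$ be the weight $n$ part of $K_{n-1}\vert_{\FFF'}$. The part of order $\lambda^{n-1}$ and weight $n$ of $(\delta_0+\delta)K=K\delta_0$ reads $\sum_{k=0}^{n-1}\delta_k\kappa_{n-k}=\kappa_n\delta_0$. Nuclear Fr\'echet spaces are reflexive, so $\kappa_n$ is the transpose of a continuous map $\varphi_n:\widehat{\Sym}{}^n\,\FFF\to\FFF$. Transposing the last identity gives \eqref{eqn:lin}.
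\sk

(c)$\,\Rightarrow\,$(a): Let $K_n$ be the transpose of the part of $\Psi$ which lowers the weight by $n$, and set $K(1)=1$. Each $K_n$ is continuous and $K_0=\id$. The map $K$ is multiplicative because $\Psi$ is a coalgebra map, and it is a M{\o}ller map because $\Psi Q=Q_0\Psi$.
\sk

(d)$\,\Leftrightarrow\,$(e): Consider the long exact sequence of $0\to\OO[[\lambda]]\stackrel{\lambda}{\to}\OO[[\lambda]]\to\OO\to 0$. Since $\delta_0b$ is the constant term of $(\delta_0+\delta)b$, it shows that (e) is equivalent to the following property.
\begin{quote}
(L)\quad Every $\delta_0$-cocycle in $\OO$ is the constant term of a $(\delta_0+\delta)$-cocycle.
\end{quote}
A M{\o}ller map provides such lifts. Conversely, assume (L) and decompose $\OO=B\oplus H\oplus C$ algebraically, where $B\oplus H$ are the $\delta_0$-cocycles and $\delta_0:C\to B$ is bijective. Define $K$ on a homogeneous basis of $H$ by choosing lifts, and put $Kc:=c$ and $K\delta_0c:=(\delta_0+\delta)c$ for $c\in C$. This is a M{\o}ller map.
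\sk

(d)$\,\Rightarrow\,$(f) for closed range: By Lemma \ref{lem:obstruction}, the inclusion $\FFF\to\SSS$ is injective on cohomology. Over a field, such an inclusion of complexes has a left inverse which is a cochain map. This left inverse is a linearization.
\sk

The two remaining implications rest on one observation. Assume (f) and fix a linearization $\Psi$, possibly discontinuous. For cocycles $x_1,\dots,x_N\in\FFF$, the element $y:=\Psi^{-1}(x_1\cdots x_N)$ satisfies
\begin{equation}\label{eqn:cycle}
Qy\,=\,0\quad,\qquad y\,=\,x_1\cdots x_N+(\text{terms of weight}<N)\quad.
\end{equation}

(f)$\,\Rightarrow\,$(L) for closed range: It suffices to lift a homogeneous cocycle $a_n\in\OO_n$ with $n\geq 1$. We construct $a_j\in\OO_j$ for $j>n$ such that $\sum_k\delta_ka_{j-k}=0$, where $a_j:=0$ for $j<n$. Then $\sum_j\lambda^{j-n}a_j$ is the lift. Suppose that this is done for $j<N$ and put $o:=\sum_{k\geq 1}\delta_ka_{N-k}\in\OO_N$. The functional $(\sum_{j<N}a_j)\,Q$ vanishes in weights $<N$ and equals $\pm o$ in weight $N$. Hence $\delta_0o=0$, and evaluation on \eqref{eqn:cycle} shows that $o$ vanishes on products of cocycles.

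We now use Grothendieck's K\"unneth theorem \cite{Grothendieck}: if two bounded complexes $V$ and $W$ of nuclear Fr\'echet spaces have differentials with closed range, then so does $V\hot W$, and $\HH(V\hot W)\cong\HH V\hot\HH W$ topologically. It follows that coboundaries and products of cocycles span a dense subspace of the cocycles of $\FFF^{\hot N}$, so $o$ vanishes on all cocycles. By the open mapping and Hahn-Banach theorems, $o$ is the composite of the differential of $\FFF^{\hot N}$ with a continuous functional. Symmetrizing this functional gives $a_N$ with $\delta_0a_N=-o$.
\sk

(f)$\,\Rightarrow\,$(c) for split $\dd$: Suppose that continuous maps $\varphi_1=\id,\dots,\varphi_{N-1}$ satisfy \eqref{eqn:lin}, and let $o$ be the right-hand side of \eqref{eqn:lin} for $n=N$. With $\widehat\varphi:=\sum_{n<N}\varphi_n$, the map $e:=\widehat\varphi\,Q-\dd\,\widehat\varphi$ vanishes in weights $<N$ and equals $o$ in weight $N$. From $\dd e+eQ=0$ we get $\dd o+oQ_0=0$, and evaluation on \eqref{eqn:cycle} gives $o(x_1\cdots x_N)=-\dd\widehat\varphi(y)$. Taking $\Pi$ and $h$ from \eqref{eqn:retract}, we conclude that $\Pi\,o\,\Pi^{\otimes N}=0$.

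On $\FFF^{\hot N}$ we have $\id-\Pi^{\otimes N}=Q_0h_N+h_NQ_0$ with $h_N:=\sum_{j=0}^{N-1}\Pi^{\otimes j}\otimes h\otimes\id^{\otimes(N-j-1)}$. Since $\Pi oQ_0=-\Pi\dd o=0$, we obtain
\begin{equation}
o\,=\,(\dd h+h\dd)\,o+\Pi\,o\,h_NQ_0\,=\,\dd\psi-\psi Q_0\quad,\qquad \psi:=h\,o-\Pi\,o\,h_N\quad.
\end{equation}
The symmetrization $\varphi_N$ of $\psi$ is continuous and solves \eqref{eqn:lin} for $n=N$.
\end{proof}

\begin{cor}\label{cor:binary}
If there are cocycles $x,y\in\FFF$ such that $\ell_2(x,y)$ is not in the closure of $\dd\FFF$, then no M{\o}ller map exists.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:obstruction} to $\ell_2(x,y)=Q(xy)$.
\end{proof}

\begin{rem}
The existence theorem \cite[Theorem 5.3]{BGMS} is a case of Theorem \ref{theo:criterion} in which $\dd$ is split and $\HH\FFF$ is concentrated in degree $0$. The non-existence theorem \cite[Theorem 5.5]{BGMS} is the case of Corollary \ref{cor:binary} in which $x$ and $y$ have degree $-1$, and it therefore holds without any deformation retract. In particular, non-Abelian Chern-Simons and Yang-Mills theories around the trivial background have no M{\o}ller map on any spacetime, as was expected in \cite[Remark 5.8]{BGMS}. By (e), whenever there is no M{\o}ller map, the free and the interacting cohomology are not even isomorphic as $\bbK[[\lambda]]$-modules.
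\end{rem}

\begin{ex}\label{ex:nonclosed}
A homotopy Abelian theory need not have a M{\o}ller map. Let $\FFF^0=\FFF^1=C^\infty(\bbR)$, let $\dd$ be multiplication by $\theta(x)=e^{-1/x^2}$, and let the only higher bracket be $\ell_2(u,v)=uv$ on $\FFF^0$. The Lagrangian is $\frac12\theta u^2+\frac16u^3$. Since $\dd$ is injective, the cohomology is concentrated in degree $1$, and the minimal model vanishes for degree reasons.

Evaluation at $0$ on $\FFF^1$ is a $\delta_0$-cocycle. If it could be lifted as in (L), there would be a continuous bilinear form $b$ with
\begin{equation}
u(0)\,v(0)\,=\,b(\theta u,v)+b(\theta v,u)\quad.
\end{equation}
Take $u=v=\chi(x/\epsilon)$, where $\chi$ has compact support and $\chi(0)=1$. As $\epsilon\to0$, each seminorm of $u$ grows at most like a power of $1/\epsilon$, while each seminorm of $\theta u$ decays faster than every power. This is a contradiction.
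\end{ex}

\begin{ex}\label{ex:nonsplit}
For closed range, a M{\o}ller map may exist although no continuous one does. On $\bbR^2$ with coordinates $(u,v)$ and Laplacian $\Delta$, let $\FFF^0=\FFF^1=C^\infty(\bbR^2)^2$ and
\begin{equation}
\dd(\phi,\psi)\,=\,(\Delta\phi,\,\partial_u\partial_v\psi)\quad,\qquad
\ell_2\big((\phi,\psi),(\phi',\psi')\big)\,=\,(\psi\psi',\,\phi\psi'+\phi'\psi)\quad.
\end{equation}
The Lagrangian is $\frac12\phi\Delta\phi+\frac12\psi\,\partial_u\partial_v\psi+\frac12\phi\psi^2$. The differential is surjective, so a M{\o}ller map exists by Theorem \ref{theo:criterion}.

Suppose that there is a continuous linearization. Evaluate \eqref{eqn:lin} for $n=2$ on the cocycles $(0,f(u))$ and $(0,g(v))$. The first component of $\varphi_2$ gives a continuous bilinear map $T$ with $\Delta T(f,g)=f(u)g(v)$. It extends to a continuous linear right inverse $T$ of $\Delta$ on $C^\infty(\bbR)\hot C^\infty(\bbR)=C^\infty(\bbR^2)$.

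This is impossible by an argument of Grothendieck, see \cite{Treves}. By continuity, the restriction of $Tw$ to the unit disc depends only on $w$ near some compact set. If $w$ is supported in a distant disc, then $Tw$ vanishes on the unit disc, and being harmonic it vanishes everywhere outside the distant disc. Then $\int w=\int\Delta Tw=0$ for all such $w$, which is absurd.
\end{ex}

\section{\label{sec:retracts}Deformation retracts for gauge theories}
From now on we take $\bbK=\bbR$. The aim of this section is to show that the differential of a typical gauge theory is split. This will follow from hyperbolicity and from the fact that the gauge generator can be prolonged to a connection.

\begin{defi}\label{def:finitetype}
A differential operator $R:\Gamma(E_0)\to\Gamma(E_1)$ on a manifold $N$ is of \emph{finite type} if there are a vector bundle $V$ with a connection $\nabla$, not necessarily flat, and differential operators $J:\Gamma(E_0)\to\Gamma(V)$, $\pi:\Gamma(V)\to\Gamma(E_0)$, $B_0:\Gamma(E_1)\to\Gamma(E_0)$ and $B_1:\Gamma(E_1)\to\Omega^1(N,V)$ such that
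\begin{equation}\label{eqn:finitetype}
\id\,=\,\pi J+B_0R\quad,\qquad \nabla J\,=\,B_1R\quad.
\end{equation}
\end{defi}

We write $R^t$ for the formal transpose of $R$. It acts on smooth densities with values in the dual bundles, with no support condition.

\begin{propo}\label{propo:finitetype}
Let $N$ be connected of dimension $n\geq 1$ and let $R$ be of finite type.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ is split and has finite-dimensional kernel.
\item $R^t$ is split. It is surjective if $N$ is non-compact, and its cokernel is $(\ker R)^*$ if $N$ is compact.
\end{enumerate}
\end{propo}
\begin{proof}
(i) Fix $x_0\in N$. Every point has a neighborhood whose points $x$ are joined to $x_0$ by piecewise smooth paths depending smoothly on $x$. Integrating $\nabla s$ along these paths and gluing with a locally finite partition of unity, we obtain continuous maps $I:\Omega^1(N,V)\to\Gamma(V)$ and $I_0:V_{x_0}\to\Gamma(V)$ with $s=I\nabla s+I_0(s(x_0))$ for all $s\in\Gamma(V)$. By \eqref{eqn:finitetype}, $(\pi IB_1+B_0)R-\id$ has finite rank. Now use Lemma \ref{lem:split}.
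\sk

(ii) If $\nabla^tS=\id-T$ for continuous operators $S$ and $T$, then the transpose of \eqref{eqn:finitetype} gives
\begin{equation}\label{eqn:parametrix}
R^t\big(B_1^tS\pi^t+B_0^t\big)\,=\,\id-J^tT\pi^t\quad.
\end{equation}
We first construct such operators in a chart $U$ with convex image. Let $\tau(x,y):V_y\to V_x$ be parallel transport along the segment, and choose $\eta\in C^\infty_{\mathrm{c}}(U)$ with $\int\eta=1$. For a $V^*$-valued density $f$ with compact support in $U$, define
\begin{align}
(S_\eta f)(z)\,&:=\,\int_0^1\!\int_{\bbR^n}\eta(z-tw)\;w\otimes\tau\big(z+(1-t)w,z\big)^t f\big(z+(1-t)w\big)\,\dd w\,\dd t\quad,\\
(T_\eta f)(y)\,&:=\,\eta(y)\int\tau(x,y)^tf(x)\,\dd x\quad.
\end{align}
Both are smooth and depend continuously on $f$ with support in a fixed compact set. The first is supported in the convex hull of $\mathrm{supp}\,f\cup\mathrm{supp}\,\eta$, and the second in $\mathrm{supp}\,\eta$. The substitution $x=z+(1-t)w$, $y=z-tw$ has Jacobian $\pm1$, and $\frac{\dd}{\dd t}\,\tau(x,z)s(z)=\tau(x,z)\nabla_ws(z)$ along $z=y+t(x-y)$. Therefore
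\begin{equation}
\int\langle S_\eta f,\nabla s\rangle\,=\,\iint\eta(y)\,\big\langle f(x),\,s(x)-\tau(x,y)s(y)\big\rangle\,\dd x\,\dd y\quad,
\end{equation}
which means that $\nabla^tS_\eta f=f-T_\eta f$. Now choose a locally finite cover $\{U_i\}$ of $N$ by non-empty, relatively compact, convex charts, and a subordinate partition of unity $\{\rho_i\}$.
\sk

If $N$ is compact, take any $\eta_i$ in $U_i$ and put $S=\sum_iS_{\eta_i}\rho_i$ and $T=\sum_iT_{\eta_i}\rho_i$. The operator $J^tT\pi^t$ has a smooth kernel. By Fredholm theory, the right-hand side of \eqref{eqn:parametrix} is invertible up to finite rank, so $R^t$ is split by Lemma \ref{lem:split}. Its range is closed and hence is the annihilator of the distributional solutions of $Ru=0$. These are smooth by the transpose of \eqref{eqn:parametrix}.
\sk

If $N$ is non-compact, we push the error term to infinity. The graph in which $i$ and $j$ are adjacent when $U_i\cap U_j\neq\varnothing$ is connected, locally finite and infinite. Let $C_r$ be its ball of radius $r$ around a fixed vertex, with $C_{-1}=\varnothing$. The complement of $C_r$ has finitely many components, so all but finitely many vertices lie in its infinite components. For each $i$, take the largest $r$ such that $i$ lies in an infinite component of the complement of $C_r$, and choose in that component an infinite path $i=i_0,i_1,\dots$ without repetitions. Only finitely many of these paths meet a given $C_r$. Hence each vertex equals $i_k$ for only finitely many pairs $(i,k)$.

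Choose $\eta_{i,k}$ with support in $U_{i_k}\cap U_{i_{k+1}}$ and, using the chart $U_{i_k}$ at step $k$, put
\begin{equation}
f_{i,0}:=\rho_if\quad,\qquad f_{i,k+1}:=T_{\eta_{i,k}}f_{i,k}\quad,\qquad Sf:=\sum_{i,k}S_{\eta_{i,k}}f_{i,k}\quad.
\end{equation}
Only finitely many terms meet a given compact set. So $S$ is continuous and $\nabla^tSf=\sum_{i,k}(f_{i,k}-f_{i,k+1})=f$. By \eqref{eqn:parametrix} with $T=0$, the operator $R^t$ has a continuous right inverse.
\end{proof}

Let $M$ be a connected globally hyperbolic Lorentzian manifold of dimension $m\geq2$ and signature $(-,+,\dots,+)$. A second order operator is \emph{normally hyperbolic} if its principal part is $-g^{\mu\nu}\partial_\mu\partial_\nu$. Fiber metrics are symmetric and non-degenerate, but may be indefinite, and $\dagger$ denotes formal adjoints.

\begin{defi}\label{def:gaugecomplex}
A \emph{hyperbolic gauge complex} on $M$ is a complex
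\begin{equation}
\FFF\,=\,\Big(\stackrel{(-1)}{\Gamma(E_0)}\;\stackrel{R}{\longrightarrow}\;\stackrel{(0)}{\Gamma(E_1)}\;\stackrel{P}{\longrightarrow}\;\stackrel{(1)}{\Gamma(E_1)}\;\stackrel{R^\dagger}{\longrightarrow}\;\stackrel{(2)}{\Gamma(E_0)}\Big)\quad,
\end{equation}
where $E_0$ and $E_1$ carry fiber metrics, $R$ is of first order and of finite type, $P=P^\dagger$, and the operators $\square:=R^\dagger R$ and $D:=P+RR^\dagger$ are normally hyperbolic. Its \emph{stabilizer} is $\s:=\ker R$.
\end{defi}

Note that $DR=R\,\square$ and $R^\dagger D=\square R^\dagger$. Fix a smooth spacelike Cauchy surface $\Sigma$ with unit normal $\nu$. It is connected. Write $\data(v)=(v\vert_\Sigma,\nabla_\nu v\vert_\Sigma)$, using the metric connections determined by $\square$ and $D$.

We recall the following facts from \cite[Chapter 3 and Section 4.7]{BGP}, see also \cite[Example 5.7]{BGMS} for data without support conditions. The map $\data$ is a topological isomorphism from $\ker\square$, respectively $\ker D$, onto the space of all smooth Cauchy data. We denote its inverse by $\solve$. Solving with zero data gives continuous right inverses $r_\square$ and $r_D$ of $\square$ and $D$. The solutions with compactly supported data are the $Gf$, where $G$ is the causal propagator and $f$ has compact support. Finally, the antisymmetric pairing
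\begin{equation}
\sigma\big((v_0,v_1),(w_0,w_1)\big)\,:=\,\int_\Sigma\big(\langle v_1,w_0\rangle-\langle v_0,w_1\rangle\big)
\end{equation}
satisfies $\sigma(\data\,Gf,\data\,v)=\int_M\langle f,v\rangle$ for every solution $v$, with a suitable sign convention for $G$.
\sk

The wave equation expresses higher normal derivatives of a solution through its data. Hence, if $T$ is a differential operator on $M$ and $v$ is a solution, then $(Tv)\vert_\Sigma$ is given by a differential operator on $\Sigma$ applied to $\data(v)$. In particular, $R:\ker\square\to\ker D$ and $R^\dagger:\ker D\to\ker\square$ induce differential operators $R_\Sigma$ and $C_\Sigma$ on Cauchy data. Writing $c=\data\,Gf$ and using $RG=GR$, we find
\begin{equation}\label{eqn:adjoint}
\sigma(R_\Sigma c,u)\,=\,\sigma(c,C_\Sigma u)
\end{equation}
for compactly supported $c$. So the constraint operator $C_\Sigma$ agrees with $R_\Sigma^t$ up to bundle isomorphisms, and \eqref{eqn:adjoint} also holds when $u$ instead of $c$ has compact support.

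\begin{theo}\label{theo:retract}
For a hyperbolic gauge complex, the operators $R_\Sigma$ and $C_\Sigma$ and the differential of $\FFF$ are split. In particular, $\FFF$ has a continuous deformation retract onto its cohomology. Moreover, $\HH^{-1}\FFF=\s$ is finite-dimensional, $\HH^2\FFF=0$, and
\begin{equation}
\HH^1\FFF\,\cong\,\begin{cases}\s^*&\text{if $\Sigma$ is compact}\quad,\\ 0&\text{if $\Sigma$ is non-compact}\quad.\end{cases}
\end{equation}
\end{theo}
\begin{proof}
The operator $R$ is split by Proposition \ref{propo:finitetype}, and $R^\dagger$ has the continuous right inverse $R\,r_\square$.
\sk

Next we show that $R_\Sigma$ is of finite type. Restrict $(V,\nabla)$ to $\Sigma$ and put $J_\Sigma\,\data(c):=(Jc)\vert_\Sigma$ for $c\in\ker\square$. Since $Rc\in\ker D$, all derivatives of $Rc$ along $\Sigma$, including the normal ones, are differential expressions in $R_\Sigma\,\data(c)$. Pulling back $\nabla Jc=B_1Rc$ thus gives the second identity in \eqref{eqn:finitetype} for $R_\Sigma$. Any differential operator applied to $Jc$ is the sum of a bundle map applied to $Jc$ and a differential operator applied to $\nabla Jc=B_1Rc$. Applying this to $c=\pi Jc+B_0Rc$ and to its normal derivative gives the first identity.

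We have $\ker R_\Sigma\cong\s$, because $Rc=0$ implies $\square c=0$. By Proposition \ref{propo:finitetype}, both $R_\Sigma$ and $C_\Sigma$ are split, and $\mathrm{coker}\,C_\Sigma$ is $\s^*$ or $0$ as in the statement.
\sk

It remains to treat $P$. Let $j\in\ker R^\dagger$. If $Dv=j$, then $\square R^\dagger v=0$, and the class $\chi(j)$ of $\data(R^\dagger v)$ in $\mathrm{coker}\,C_\Sigma$ does not depend on $v$. If $j=Pv$, we may replace $v$ by $v-R\,r_\square R^\dagger v$ to achieve $R^\dagger v=0$ and $Dv=j$. Hence $\chi(j)=0$. Conversely, let $S_\Sigma$ be a generalized inverse of $C_\Sigma$ and define the continuous operator
\begin{equation}
Sj\,:=\,r_Dj-\solve\big(S_\Sigma\,\data(R^\dagger r_Dj)\big)
\end{equation}
on all of $\Gamma(E_1)$. If $R^\dagger j=0$ and $\chi(j)=0$, then $R^\dagger Sj$ lies in $\ker\square$ and has zero data. So $R^\dagger Sj=0$ and $PSj=DSj=j$. This proves that $PSP=P$ and that $\ker\chi=\im P$.

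Finally, for $\kappa\in\ker\square$ take $v=R\,r_\square\kappa$ and $j=Dv$. Then $R^\dagger j=\square\kappa=0$ and $\chi(j)=[\data\,\kappa]$. Thus $\chi$ induces an isomorphism $\HH^1\FFF\cong\mathrm{coker}\,C_\Sigma$.
\end{proof}

\section{\label{sec:gauge}M{\o}ller maps for Yang-Mills theory and gravity}
In this section $(\FFF,\ell)$ is a field theory $L_\infty[1]$-algebra whose underlying complex is a hyperbolic gauge complex. We prove an existence and a non-existence theorem, and then show that together they cover all backgrounds of our two main examples.

\begin{theo}\label{theo:existence}
If $\s=0$, then a continuous algebra M{\o}ller map exists, whatever the interaction is.
\end{theo}
\begin{proof}
By Theorem \ref{theo:retract}, $\dd$ is split and $\HH\FFF$ is concentrated in degree $0$. Hence $(\FFF,\ell)$ is homotopy Abelian and Theorem \ref{theo:criterion} applies.
\end{proof}

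For the converse we test the action of the stabilizer on waves of high frequency. The principal symbol $t(\xi)$ of an operator $T$ of order $k$ is normalized by
$T(e^{i\omega\vartheta}a)=(i\omega)^ke^{i\omega\vartheta}\big(t(\dd\vartheta)a+O(\omega^{-1})\big)$.
Let $r(\xi)$ be the principal symbol of $R$, so that $-r(\xi)^\dagger$ is that of $R^\dagger$.

\begin{theo}\label{theo:nonexistence}
Assume that $r(\xi)$ is injective for all $\xi\neq0$. Let $c\in\s$ be such that $L:=\ell_2(c,-):\FFF^0\to\FFF^0$ is a differential operator of order $k$, with principal symbol $l$, which commutes with $D$ and preserves $\ker R^\dagger$. Suppose that there are a null covector $\xi\neq0$ and $a,b\in\ker r(\xi)^\dagger$ with
\begin{equation}\label{eqn:polarization}
\langle b,\,l(\xi)\,a\rangle\,\neq\,0\quad.
\end{equation}
Then $c$ acts non-trivially on $\HH^0\FFF$, and no M{\o}ller map exists.
\end{theo}
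\begin{proof}
Since $\im R$ is closed, the second claim follows from the first by Corollary \ref{cor:binary}. Suppose, for a contradiction, that $L(\ker P)\subseteq\im R$. Choose the Cauchy surface $\Sigma$ through the base point $x$ of $\xi$, which is possible by \cite{BernalSanchez}. Let $L_\Sigma$ be the operator induced by $L$ on the data of $\ker D$.
\sk

\emph{Step 1: A factorization.} If $C_\Sigma u=0$, then $v=\solve(u)$ satisfies $R^\dagger v=0$ and $Pv=0$. So $Lv=Rc'$ for some $c'$, and $\square c'=R^\dagger Lv=0$. Hence $L_\Sigma(\ker C_\Sigma)\subseteq\im R_\Sigma$. Let $S_1$ and $S_2$ be generalized inverses of $R_\Sigma$ and $C_\Sigma$. Then $L_\Sigma=R_\Sigma\Xi+\Theta C_\Sigma$ with the continuous operators $\Xi:=S_1L_\Sigma(\id-S_2C_\Sigma)$ and $\Theta:=L_\Sigma S_2$. By \eqref{eqn:adjoint}, for compactly supported data $u$ and $w$,
\begin{equation}
\sigma(w,L_\Sigma u)\,=\,\sigma(C_\Sigma w,\Xi u)+\sigma(w,\Theta C_\Sigma u)\quad.
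\end{equation}
We complexify and extend $\sigma$ bilinearly. By continuity there is an integer $n$ such that
\begin{equation}\label{eqn:estimate}
\vert\sigma(w,L_\Sigma u)\vert\,\leq\,\mathrm{const}\,\big(\Vert C_\Sigma w\Vert_{C^0}\Vert u\Vert_{C^n}+\Vert w\Vert_{C^0}\Vert C_\Sigma u\Vert_{C^n}\big)
\end{equation}
for all $u$ and $w$ supported in a fixed compact neighborhood of $x$ in $\Sigma$.
\sk

\emph{Step 2: Oscillating data.} Replacing $\xi$ by $-\xi$ if necessary, we may assume that $\xi(\nu)>0$. Near $x$ choose a real function $\vartheta$ on $\Sigma$ with $\dd\vartheta\neq0$ and $\dd\vartheta(x)=\xi\vert_{T_x\Sigma}$. Let $\xi^\pm$ be the null covectors along $\Sigma$ which restrict to $\dd\vartheta$ and satisfy $\xi^\pm(\nu)=\pm\vert\dd\vartheta\vert$. Then $\xi^+(x)=\xi$. For a pair $\alpha=(\alpha^+,\alpha^-)$ of sections supported near $x$, consider the data
\begin{equation}
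U_\omega\alpha\,:=\,e^{i\omega\vartheta}\big(\alpha^++\alpha^-,\;i\omega\vert\dd\vartheta\vert(\alpha^+-\alpha^-)\big)\quad.
\end{equation}
Below, $O(\omega^{-1})$ stands for a polynomial in $\omega^{-1}$ without constant term, whose coefficients are differential operators applied to $\alpha$.

In Gaussian normal coordinates, the wave equation says that $\nabla_\nu^2v$ equals the spatial Laplacian of $v$ up to first order terms. By induction on $j$, the solution $v$ with data $U_\omega\alpha$ satisfies
\begin{equation}
\nabla_\nu^jv\vert_\Sigma\,=\,(i\omega\vert\dd\vartheta\vert)^je^{i\omega\vartheta}\big(\alpha^++(-1)^j\alpha^-+O(\omega^{-1})\big)\quad.
\end{equation}
Let $T$ be a differential operator of order $p$ which maps solutions to solutions. Applying the last formula to $Tv$ and $\nabla_\nu Tv$, we see that the induced operator on data obeys
\begin{equation}\label{eqn:symbol}
T_\Sigma U_\omega\alpha\,=\,(i\omega)^p\,U_\omega\Big(\big(t(\xi^+)\alpha^+,\,t(\xi^-)\alpha^-\big)+O(\omega^{-1})\Big)\quad.
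\end{equation}

\emph{Step 3: Approximate solutions of the constraint.} The bundle maps $r(\xi^\pm)^\dagger$ are surjective. Extend $a$ and $b$ to real sections of the subbundle $\ker r(\xi^+)^\dagger$ with small support. By \eqref{eqn:polarization} we can arrange that
\begin{equation}
I\,:=\,\int_\Sigma\vert\dd\vartheta\vert\,\langle b,\,l(\xi^+)a\rangle\,\neq\,0\quad.
\end{equation}
Fix $q>n+2$ and put $\alpha_0=(a,0)$. By \eqref{eqn:symbol} for $T=R^\dagger$ and the surjectivity of $r(\xi^\pm)^\dagger$, we can choose $\alpha_1,\dots,\alpha_q$ recursively, without enlarging the support, so that $u_\omega:=U_\omega(\sum_j\omega^{-j}\alpha_j)$ satisfies $C_\Sigma u_\omega=U_\omega(O(\omega^{-q}))$. Construct $w_\omega$ in the same way from $(b,0)$. Then
\begin{equation}
\Vert u_\omega\Vert_{C^n}=O(\omega^{n+1})\quad,\qquad\Vert C_\Sigma u_\omega\Vert_{C^n}=O(\omega^{n+1-q})\quad,
\end{equation}
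and the same bounds with $n=0$ hold for $w_{-\omega}$. So the right-hand side of \eqref{eqn:estimate} for $u_\omega$ and $w_{-\omega}$ is $O(\omega^{n+2-q})$ and tends to zero as $\omega\to\infty$. On the other hand,
\begin{equation}
\sigma(U_{-\omega}\beta,U_\omega\alpha)\,=\,-2i\omega\int_\Sigma\vert\dd\vartheta\vert\,\big(\langle\beta^+,\alpha^+\rangle-\langle\beta^-,\alpha^-\rangle\big)\quad.
\end{equation}
Together with \eqref{eqn:symbol} for $T=L$, this gives $\sigma(w_{-\omega},L_\Sigma u_\omega)=-2(i\omega)^{k+1}I+O(\omega^k)$, which is unbounded. This is the desired contradiction.
\end{proof}

In the following examples, $(\FFF,\ell)$ is the usual $L_\infty[1]$-algebra obtained by Taylor expanding the BV vector field around a background solution, see e.g.\ \cite{Jurco}. Its brackets are multidifferential operators and hence continuous. We use only its linear part and the fact that $\ell_2(c,-)$ on $\FFF^0$ is, up to a sign, the action of the gauge parameter $c$ on perturbations. Antifields are identified with fields by the fiber metrics.
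\sk

For Yang-Mills-Higgs theory, let $\PP\to M$ be a principal bundle whose structure group has a semisimple Lie algebra $\g$, not necessarily compact. Equip $\ad\,\PP$ with minus the Killing form. Let $\mathcal{H}$ be the bundle associated with an orthogonal representation, and let $\mathcal{V}$ be a smooth invariant potential. The case $\mathcal{H}=0$ is pure Yang-Mills theory. A background is a solution $(A,\Phi)$ of the field equations of the Lagrangian $\frac12\langle F_A,F_A\rangle+\frac12\langle\dd_A\Phi,\dd_A\Phi\rangle+\mathcal{V}(\Phi)$. Here
\begin{equation}
E_0=\ad\,\PP\quad,\qquad E_1=(T^*M\otimes\ad\,\PP)\oplus\mathcal{H}\quad,\qquad Rc=(\dd_Ac,\,-c\,\Phi)\quad,
\end{equation}
and $P$ is the Hessian of the action. Up to lower order terms, $\square=\dd_A^\dagger\dd_A$ and $D=(\dd_A^\dagger\dd_A+\dd_A\dd_A^\dagger)\oplus\dd_A^\dagger\dd_A$. The identities \eqref{eqn:finitetype} hold with $\nabla=\dd_A$, $J=\pi=\id$, $B_0=0$ and $B_1$ the first projection. So $\FFF$ is a hyperbolic gauge complex, with
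\begin{equation}
\s\,=\,\big\{c\in\Gamma(\ad\,\PP)\,:\,\dd_Ac=0\,,~c\,\Phi=0\big\}\quad.
\end{equation}

\begin{theo}\label{theo:YM}
For $m\geq3$, Yang-Mills-Higgs theory around $(A,\Phi)$ admits a M{\o}ller map if and only if $\s=0$. In this case it admits a continuous algebra M{\o}ller map.
\end{theo}
\begin{proof}
By Theorem \ref{theo:existence} it suffices to consider $0\neq c\in\s$. The symbol $r(\xi)t=(\xi\otimes t,0)$ is injective. The operator $L$ has order $0$ and is, up to a sign, the pointwise action of $c$. The gauge transformations generated by $c$ preserve the background and the fiber metrics, so $L$ commutes with $D$ and preserves $\ker R^\dagger$.

Let $\xi\neq0$ be a null covector at a point $x$ with $c(x)\neq0$. Since $m\geq3$, there is a spacelike unit covector $\epsilon$ orthogonal to $\xi$. Since $\g$ has trivial center, there are $t,t'$ with $\langle t',[c(x),t]\rangle\neq0$. Then $a=(\epsilon\otimes t,0)$ and $b=(\epsilon\otimes t',0)$ lie in $\ker r(\xi)^\dagger$ and satisfy \eqref{eqn:polarization}. Theorem \ref{theo:nonexistence} applies.
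\end{proof}

\begin{ex}\label{ex:waves}
On Minkowski spacetime of dimension $m\geq3$, with a null coordinate $u$ and a transverse coordinate $y$, consider Coleman's plane waves $A=y\,f(u)\,\dd u$ \cite{Coleman}. They solve the Yang-Mills equation for every smooth $f:\bbR\to\g$, and $F_A=f(u)\,\dd y\wedge\dd u$. A parallel section $c$ is constant on the hyperplane $y=0$, where $A$ vanishes, and it commutes with $F_A$. If the values of $f$ generate $\g$, then $\s=0$. Hence a continuous algebra M{\o}ller map exists around $\epsilon A$ for every $\epsilon\neq0$, while there is no M{\o}ller map for $\epsilon=0$. On the other hand, if $f$ takes values in a line of $\g$, there is no M{\o}ller map, even when $\s$ is Abelian.
\end{ex}

For gravity, let $m\geq3$ and let the metric $g$ of $M$ solve $\mathrm{Ric}(g)=\kappa g$ with $\kappa\in\bbR$. Put $E_0=TM$ with fiber metric $2g$, and $E_1=\Sym^2T^*M$ with fiber metric $\langle h,k\rangle=\bar h^{ab}k_{ab}$, where $\bar h=h-\frac12(\mathrm{tr}_gh)g$. Then
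\begin{equation}
(RX)_{ab}=\nabla_aX_b+\nabla_bX_a\quad,\qquad (R^\dagger h)_b=-\nabla^a\bar h_{ab}\quad,
\end{equation}
and $P$ is twice the linearization of $\mathrm{Ric}-\kappa g$. The standard formula for the linearized Ricci tensor gives $\square=-\nabla^a\nabla_a-\kappa$ and $D=\Delta_{\mathrm{L}}-2\kappa$, with $\Delta_{\mathrm{L}}$ the Lichnerowicz operator. With $\mu_{ab}:=\nabla_{[a}X_{b]}$, the Killing transport equations read
\begin{equation}
\nabla_aX_b-\mu_{ab}\,=\,\tfrac12(RX)_{ab}\quad,\qquad\nabla_a\mu_{bc}-(\mathrm{Riem}\cdot X)_{abc}\,=\,\nabla_{[b}(RX)_{c]a}\quad,
\end{equation}
where $\mathrm{Riem}\cdot X$ is a contraction of the curvature with $X$. They show that $R$ is of finite type, with $JX=(X,\mu)$. So $\FFF$ is a hyperbolic gauge complex, and $\s$ is the Lie algebra of Killing vector fields.

\begin{theo}\label{theo:GR}
For $m\geq4$, general relativity around $(M,g)$ admits a M{\o}ller map if and only if $(M,g)$ has no non-zero Killing vector field. In this case it admits a continuous algebra M{\o}ller map.
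\end{theo}
\begin{proof}
By Theorem \ref{theo:existence} it suffices to consider a Killing field $X\neq0$. The symbol $r(\xi)Y=\xi\otimes Y^\flat+Y^\flat\otimes\xi$ is injective. Up to a sign, $L$ is the Lie derivative along $X$. It commutes with $D$, preserves $\ker R^\dagger$ and has symbol $l(\xi)=\pm\,\xi(X)\,\id$.

Null covectors span each cotangent space, so there is one with $\xi(X)\neq0$. Since $m\geq4$, there are orthonormal spacelike covectors $\epsilon_1,\epsilon_2$ orthogonal to $\xi$. The tensor $a=b=\epsilon_1\otimes\epsilon_1-\epsilon_2\otimes\epsilon_2$ is transverse and traceless, so it lies in $\ker r(\xi)^\dagger$. As $\langle a,a\rangle=2$, Theorem \ref{theo:nonexistence} applies.
\end{proof}

\begin{ex}
There is no M{\o}ller map for gravity around Minkowski or de Sitter spacetime of dimension $m\geq 4$, or around the exterior of a Kerr black hole. There is one around the flat cone $-\dd t^2+t^2\gamma$, $t>0$, over a closed hyperbolic $3$-manifold $(\Sigma,\gamma)$. Indeed, a Killing field of the cone lifts to an element of the Poincar\'e algebra which is invariant under a lattice in the Lorentz group, and such an element vanishes by Borel's density theorem.
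\end{ex}

\section{\label{sec:lowdim}M{\o}ller maps for low-dimensional gauge theories}
Theories without propagating degrees of freedom escape Theorem \ref{theo:nonexistence}, and for them a non-zero stabilizer need not obstruct M{\o}ller maps. In this section $\g$ is compact and semisimple, and $(\FFF,\ell)$ is one of the following.
\begin{itemize}
\item Pure Yang-Mills theory around a solution $A$ on a connected globally hyperbolic surface $M$.
\item Chern-Simons theory around a flat connection $A$ on a connected oriented $3$-manifold $M$. Here $\FFF=\Omega^{\bullet+1}(M,\ad\,\PP)$ and $\dd=\dd_A$, and the only higher bracket is $\ell_2(\alpha,\beta)=(-1)^{\vert\alpha\vert}[\alpha,\beta]$.
\end{itemize}
In both cases $\s=\HH^{-1}\FFF$ consists of the parallel sections of $\ad\,\PP$, and $\ell_2(c,-)=\pm\ad_c$ in each degree for $c\in\s$. For a parallel subbundle $U\subseteq\ad\,\PP$, the $U$-valued forms define a subcomplex $\FFF_U$, because the curvature preserves $U$. In the Yang-Mills case, $\FFF_U$ is again a hyperbolic gauge complex.
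\sk

If $\s$ is Abelian, there is an orthogonal decomposition into parallel subbundles
\begin{equation}
\ad\,\PP\,=\,Y\oplus Z\oplus W\quad,
\end{equation}
where $Y$ is spanned by $\s$ and $Y\oplus Z$ is the pointwise centralizer of $\s$. Neither $Z$ nor $W$ has non-zero parallel sections. As $\g$ is semisimple, $W=0$ only if $\s=0$.

\begin{lem}\label{lem:reduction}
The stabilizer $\s$ acts trivially on $\HH\FFF$ if and only if $\s$ is Abelian and $\FFF_W$ is acyclic. In this case $(\FFF,\ell)$ is quasi-isomorphic to the product of the Abelian $L_\infty[1]$-algebra $\FFF_Y$ and the $L_\infty[1]$-algebra $\FFF_Z$.
\end{lem}
\begin{proof}
The action on $\HH^{-1}\FFF$ is the adjoint action, so we may assume that $\s$ is Abelian. It acts as zero on $\FFF_Y\oplus\FFF_Z$. On $W$ it acts by commuting, parallel, skew-symmetric endomorphisms without common kernel. So a generic $c\in\s$ acts invertibly on $W$, and hence on $\HH\FFF_W$. This proves the first claim.

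The curvature commutes with $\s$ and therefore takes values in $Y\oplus Z$. In this bundle of Lie algebras $Y$ is central, and its orthogonal complement $Z$ is an ideal. All higher brackets are built from the Lie bracket, $\dd_A$ and the Hodge operator. Hence $\FFF_Y\oplus\FFF_Z$ is a subalgebra and is a product as claimed. Its inclusion is a quasi-isomorphism if $\FFF_W$ is acyclic.
\end{proof}

\begin{theo}\label{theo:YM2}
For $m=2$, Yang-Mills theory around $A$ admits a M{\o}ller map if and only if $\s$ is Abelian. In this case it admits a continuous algebra M{\o}ller map.
\end{theo}
\begin{proof}
Necessity follows from Corollary \ref{cor:binary}. Let $\s$ be Abelian. By Theorem \ref{theo:retract}, $\dd$ is split and the cohomologies of $\FFF_Z$ and $\FFF_W$ are concentrated in degree $0$. By Lemma \ref{lem:reduction} and Theorem \ref{theo:criterion}, it suffices to show that $\HH^0\FFF_W=0$.

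The manifold $M$ is a plane or a cylinder. The Yang-Mills equation says that $\mathcal{E}:={\ast}F_A$ is parallel, and its linearization is
\begin{equation}\label{eqn:YM2}
\dd_Ae+[a,\mathcal{E}]\,=\,0\quad,\qquad e:={\ast}\dd_Aa\quad.
\end{equation}
Adding $\dd_Ac$ to $a$ adds $[\mathcal{E},c]$ to $e$. Decompose $W=W_0\oplus W_1$ into the kernel and the image of $\ad_{\mathcal{E}}$, which are parallel. On $W_1$ we can choose $c$ so that $e=0$, and then \eqref{eqn:YM2} forces $a=0$. On $W_0$ the connection is flat, and \eqref{eqn:YM2} says that $e$ is parallel. So $e=0$ and $a$ is closed. Since $M$ is homotopy equivalent to a point or a circle, $\dim\HH^1(M,W_0)\leq\dim\HH^0(M,W_0)=0$. Thus $a$ is exact.
\end{proof}

A flat connection $A$ is called \emph{unobstructed} if every class in $\HH^1(M,\ad\,\PP)$ is represented by the coefficient $a_1$ of a formal flat connection $A+ta_1+t^2a_2+\cdots$. Equivalently, every class in $\HH^0\FFF$ is the leading term of a Maurer-Cartan element in $t\,\FFF^0[[t]]$. This property is invariant under $L_\infty$-quasi-isomorphisms.

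\begin{theo}\label{theo:CS}
Chern-Simons theory around $A$ admits a M{\o}ller map if and only if $A$ is unobstructed and $\s$ acts trivially on $\HH^\bullet(M,\ad\,\PP)$. In this case it admits a continuous algebra M{\o}ller map. For $M=\bbR\times\Sigma$, with $\Sigma$ any connected oriented surface, the condition holds if and only if $\s=0$, or $\s$ and $\pi_1(\Sigma)$ are both Abelian.
\end{theo}
\begin{proof}
We first check that $\dd_A$ is split. Choose a locally finite cover of $M$ by geodesically convex sets. The twisted de Rham complex and the \v{C}ech complex of the sheaf of parallel sections both map to the \v{C}ech-de Rham complex by homotopy equivalences \cite[Sections 8 and 9]{BottTu}. In each degree, the homotopy inverses and homotopies are finite sums of composites of differentials, a partition of unity and Poincar\'e homotopy operators, so they are continuous. The \v{C}ech complex, with its product topology, is the algebraic dual of a chain complex of vector spaces. Transposing an algebraic splitting of the latter shows that it is continuously homotopy equivalent to a complex with zero differential. This gives \eqref{eqn:retract} for $\FFF$.
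\sk

By Theorem \ref{theo:criterion} it remains to decide when $(\FFF,\ell)$ is homotopy Abelian. Both conditions hold for a minimal model with zero brackets, so they are necessary. Conversely, assume that they hold. By Lemma \ref{lem:reduction}, a minimal model of $\FFF$ is the product of the Abelian algebra $\HH\FFF_Y$ with a minimal model of $\FFF_Z$. We have $\HH^0(M,Z)=0$. We also have $\HH^3(M,Z)=0$, by Poincar\'e duality if $M$ is compact and automatically otherwise. So $\HH\FFF_Z$ is concentrated in degrees $0$ and $1$, and its only possible brackets are symmetric maps $\widetilde\ell_n:\Sym^n\HH^0\FFF_Z\to\HH^1\FFF_Z$.

Suppose that $\widetilde\ell_n$ is the first non-zero one. By polarization, $\widetilde\ell_n(x,\dots,x)\neq0$ for some $x$. Then no series $tx+O(t^2)$ solves the Maurer-Cartan equation at order $t^n$, although $A$ is unobstructed. Hence all brackets vanish.
\sk

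Now let $M=\bbR\times\Sigma$ and let $\s$ be Abelian, which is necessary. As before, $Z$ and $W$ have no cohomology on $\Sigma$ in degrees $0$ and $2$. So $\FFF_Z$ is homotopy Abelian, and by Lemma \ref{lem:reduction} a M{\o}ller map exists if and only if $\HH^1(\Sigma,W)=0$. This holds if $\s=0$. If $\s\neq0$, then $W\neq0$, and $\Sigma$ is not simply connected because $W$ has no parallel sections.

For $\Sigma$ closed of genus $p\geq1$ we have $\dim\HH^1(\Sigma,W)=(2p-2)\,\mathrm{rank}\,W$. For $\Sigma$ non-compact, $\pi_1(\Sigma)$ is free of some rank $1\leq p\leq\infty$, and $\HH^1(\Sigma,W)$ is the cokernel of an injective map $W_x\to W_x^{\,p}$. In both cases $\HH^1(\Sigma,W)=0$ if and only if $p=1$, that is, if and only if $\pi_1(\Sigma)$ is Abelian.
\end{proof}

\end{document}
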